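\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{enumerate,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ze}{Z}

\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\rref}[1]{(\ref{#1})}

\newtheorem{thm}{Theorem}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheoremstyle{par}{}{}{}{}{}{.}{ }{}
\theoremstyle{par}
\newtheorem{para}[theorem]{}
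\numberwithin{theorem}{subsection}
\numberwithin{equation}{theorem}

\begin{document}

\begin{abstract}
Haution's geometric concentration theorem realizes the fixed locus of a linearly reductive group acting on an affine noetherian scheme as the zero scheme of an equivariant map to a representation without invariants. We give a short self-contained proof: map the scheme to a representation, then divide that representation by its invariants. The argument works over any noetherian base and for normal subgroups, and makes several of the original hypotheses unnecessary. Over a field, we show that the conclusion holds exactly for the groups having no nontrivial additive character.
\end{abstract}

\title{A short proof of the geometric concentration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Localization theorems compare the equivariant cohomology of a space with that of its fixed points. They originate in topology \cite{AS,Quillen}, and were brought into algebraic geometry by Thomason for $K$-theory \cite{Thomason-Lefschetz} and by Edidin--Graham for Chow groups \cite{EG}. Recent versions for stacks and for categories of sheaves can be found in \cite{AKLPR,KR}.

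Haution \cite{Hau} discovered a statement free of any cohomology from which results of this kind can be deduced: the fixed locus of an affine scheme is cut out by an equivariant section of a representation having no invariants. The purpose of this note is to give a short proof of that statement.\\

Let $S$ be a noetherian scheme, $G$ a flat affine group scheme of finite type over $S$, and $C \subset G$ a flat closed normal subgroup scheme. Two conditions will be needed:
\begin{enumerate}[(a)]
\item $C$ is linearly reductive \rref{def:lin_red},
\item $G$ has the resolution property \rref{def:resolution}.
\end{enumerate}

\begin{thm}[Geometric concentration, see \rref{th:main}]
\label{th:intro}
Let $G$ act on a noetherian scheme $X$ which is quasi-affine over $S$. Then the fixed locus $X^C$ is the zero scheme of a $G$-equivariant section of $V \times_S X \to X$, for some $G$-equivariant vector bundle $V \to S$ with $V^C=0$.
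\end{thm}

This contains \cite[Theorem~1]{Hau} as well as its general form \cite[Theorem~2.5]{Hau}, where it is also assumed that $G$ is linearly reductive, that $\Oc_S[C]$ is locally projective, and that $X$ is affine. As in those statements, the equality is one of schemes, and $X$ need not be flat or of finite type over $S$.

The idea is the following. If $X$ is itself a representation $W$, the projection $W \to W/W^C$ solves the problem. In general, the equivariant maps $f \colon X \to W$ to representations separate the points of $X$, so that $X^C$ is the intersection of the closed subschemes $f^{-1}(W^C)$. Since $X$ is noetherian, a single map $f$ suffices, and the required section is
\[
X \xrightarrow{f} W \to W/W^C.
\]

The only earlier proof in this generality that we know of is the one in \cite{Hau}. Working first with $X=\Spec A$ over a ring $k$, it describes the ideal of $X^C$ by means of linear forms on $k[C] \otimes_k A$, which is where projectivity is used. A computation with antipodes then shows that this ideal is cut out by a section of a power of $k[G]/k[G]^C$. That module is usually not finitely generated, so the section is lifted to a finitely generated subcomodule, and then lifted again to a vector bundle covering the latter. Both liftings use the linear reductivity of $G$, and the zero locus has to be followed through modules which are not locally free.

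The simplification comes from applying the resolution property to the functions on $X$, instead of the module in which the section takes its values. A vector bundle covering a module of functions gives a map out of $X$ by mere composition, so nothing has to be lifted. No equations for $X^C$ are needed, and the fact that $X^C$ is a closed subscheme comes out of the proof. What remains is one lemma on averaging \rref{lemm:averaging} and one on separating points \rref{lemm:separation}.\\

Both lemmas are classical in nature, and we prove them from the definitions. The first rests on the Reynolds operator \cite[Chapter~1, \S1]{GIT}; its counterparts in \cite{Hau} are (1.1.7), (1.2.6), (1.2.10) and (1.4.6), and the idea of dividing by the invariants is used there too. The second is a weak form of the linearization of affine actions, see \cite[Proposition~1.12]{Borel} over a field, \cite{Thomason-resolution} over a base, and \cite{Mostow} for the topological analog. Reducing a question on fixed loci to the case of a representation is also a familiar device, see for instance \cite[\S5]{ER}. Our contribution is the observation that these tools alone give the whole theorem.

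Since linear reductivity enters at only one place, it is easy to see how far it can be relaxed. Over a field there is a complete answer.

\begin{thm}[See \rref{prop:sufficient} and \rref{prop:necessary}]
Assume that $S$ is the spectrum of a field and that $C=G$, but do not assume \textup{(a)}. The conclusion of Theorem~\ref{th:intro} holds for all $X$ if and only if every homomorphism $G \to \Ga$ is trivial.
\end{thm}

This complement is proved in \S\ref{sect:field}, and plays no role in the proof of Theorem~\ref{th:intro}.

\section{Representations and fixed points}

Throughout, $S$ is a noetherian scheme, and schemes and morphisms are over $S$. Group schemes, including subgroup schemes, are flat, affine and of finite type over $S$. The Hopf algebra of a group scheme $G$ is written $\Oc_S[G]$, and its comultiplication $\Delta$. A \emph{point} of a scheme $X$ is an element of $X(T)$, for an arbitrary $S$-scheme $T$.

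\subsection{The fixed functor}

\begin{para}
\label{p:fixed}
Let a group scheme $C$ act on a scheme $X$. A point $x \in X(T)$ is \emph{$C$-fixed} if $cx=x$ in $X(T')$ for every $T$-scheme $T'$ and every $c \in C(T')$. It is enough to test the universal point $c$, for which $T'=C \times_S T$, and the condition is Zariski-local on $T$. The $C$-fixed points form a subfunctor $X^C \subset X$, which we do not assume to be representable.
\end{para}

\begin{para}
\label{p:sections}
A \emph{representation} of a group scheme $G$ is a vector bundle $W \to S$ of finite rank with a linear left $G$-action. If $G$ acts on $X$, an equivariant section of $W \times_S X \to X$ is the same thing as an equivariant morphism $s \colon X \to W$. Its \emph{zero scheme} $\Ze_X(s)$ is the preimage of the zero-section, that is, the closed subscheme of $X$ whose points are the $x$ with $s(x)=0$.
\end{para}

\begin{para}
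\label{p:matrix}
The action of $C$ on a representation $W$ is given by a global section $a$ of $\Oc_S[C] \otimes \mathcal{E}nd(W)$. Over an open subscheme $\Spec k \subset S$ on which $W$ is trivialized, $a$ is an $n \times n$ matrix with entries in $k[C]$, and the rule $(cc')w=c(c'w)$ reads
\begin{equation}
\label{eq:coefficients}
\Delta(a_{ij}) = \sum_l a_{il} \otimes a_{lj}.
\end{equation}
For a $k$-algebra $R$, a vector $w \in W(R)=R^n$ is $C$-fixed if and only if $aw=w$ in $(k[C] \otimes_k R)^n$.
\end{para}

\subsection{Averaging}

We use the definition of linear reductivity given in \cite[Definition~1.2.1]{Hau}, which unwinds as follows.

\begin{definition}
\label{def:lin_red}
A group scheme $C$ is \emph{linearly reductive} if there is an $\Oc_S$-linear map $\rho \colon \Oc_S[C] \to \Oc_S$ such that, for every local section $h$ of $\Oc_S[C]$,
\[
\rho(1)=1 \quad \text{and} \quad (\id \otimes \rho)(\Delta(h)) = \rho(h) \cdot 1.
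\]
\end{definition}

\begin{lemma}
\label{lemm:averaging}
Let $C$ be a linearly reductive closed normal subgroup scheme of a group scheme $G$, and $W$ a representation of $G$. Then $W^C$ is a $G$-invariant subbundle of $W$, and $(W/W^C)^C=0$.
\end{lemma}
\begin{proof}
With $a$ as in \rref{p:matrix}, consider the endomorphism $p=(\rho \otimes \id)(a)$ of the vector bundle $W$. We claim that, for every point $w$ of $W$:
\begin{enumerate}[(i)]
\item the point $p(w)$ is $C$-fixed;
\item if $q \colon W \to V$ is a morphism of representations and $q(w)$ is $C$-fixed, then $q(p(w))=q(w)$.
\end{enumerate}
Both claims are local, so we may use matrices as in \rref{p:matrix}, with $w \in R^n$. Applying $\id \otimes \rho$ to \eqref{eq:coefficients} gives $p=ap$, whence (i). In (ii), as $q$ is equivariant, the hypothesis reads $qaw=qw$. The entries of $q$ lie in $k$ and those of $w$ in $R$, so applying the $R$-linear map $\rho \otimes \id_R$ gives $qpw=qw$.

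By (i), and (ii) for $q=\id$, the endomorphism $p$ is a projector with image $W^C$. Thus $W^C$ is a direct summand of the vector bundle $W$. It is $G$-invariant because $C$ is normal: for points $g,c,w$ of $G,C,W^C$ we have $cgw=g(g^{-1}cg)w=gw$. Finally let $q \colon W \to W/W^C$ be the quotient map. It is split as a map of vector bundles, so every point of $W/W^C$ has the form $q(w)$. If this point is $C$-fixed, then $q(w)=q(p(w))=0$ by (ii) and (i).
\end{proof}

\subsection{Linearization}

Let $G$ be a group scheme. By a \emph{$G$-module} we mean a quasi-coherent $\Oc_S$-module $\Fc$ with a comodule structure $\mu \colon \Fc \to \Oc_S[G] \otimes \Fc$.

\begin{definition}[See \cite{Thomason-resolution}]
\label{def:resolution}
We say that $G$ has the \emph{resolution property} if each coherent $G$-module is a quotient of a $G$-module which is locally free of finite rank over $\Oc_S$.
\end{definition}

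\begin{para}
\label{p:local_finiteness}
Every $G$-module $\Fc$ is the sum of its coherent $G$-submodules. This is well known; for completeness we recall Serre's argument \cite[\S1.5]{Serre}. Since $S$ is noetherian, $\Fc$ is the filtered union of its coherent $\Oc_S$-submodules. Given one of them $\Mc$, there is therefore another one $\Nc$ such that $\mu(\Mc) \subset \Oc_S[G] \otimes \Nc$. The map $\Fc \to \Oc_S[G] \otimes (\Fc/\Nc)$ induced by $\mu$ is a morphism of $G$-modules, for the coaction $\Delta \otimes \id$ on the target. Its kernel is a $G$-submodule, as $G$ is flat. This kernel contains $\Mc$, and it is coherent because the counit axiom shows that it lies in $\Nc$.
\end{para}

\begin{lemma}
\label{lemm:separation}
Assume that $G$ has the resolution property and acts on a scheme $X$ which is quasi-affine over $S$. Let $x,y \in X(T)$. If $f(x)=f(y)$ for every equivariant morphism $f$ from $X$ to a representation of $G$, then $x=y$.
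\end{lemma}
\begin{proof}
Let $\Ac$ be the pushforward of $\Oc_X$ to $S$. By flat base change, the action makes the quasi-coherent algebra $\Ac$ a $G$-module, and $X \to \Spec_S \Ac$ is equivariant. This morphism is an open immersion because $X$ is quasi-affine over $S$. So it suffices to show that the maps $x^*,y^* \colon \Ac \to t_*\Oc_T$ agree, where $t \colon T \to S$ is the structure morphism.

Let $u \colon \Ec \to \Ac$ be a morphism of $G$-modules, with $\Ec$ locally free of finite rank. It extends to an algebra map $\Sym \Ec \to \Ac$, hence gives an equivariant morphism $f$ from $X$ to the representation $\Spec_S (\Sym \Ec)$. The equality $f(x)=f(y)$ means that $x^* \circ u=y^* \circ u$. By \rref{p:local_finiteness} and the resolution property, $\Ac$ is the sum of the images of such maps $u$. Therefore $x^*=y^*$.
\end{proof}

\section{Geometric concentration}
\setcounter{theorem}{0}
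\renewcommand{\thetheorem}{\thesection.\arabic{theorem}}

\begin{theorem}
\label{th:main}
Let $G$ be a group scheme having the resolution property, and $C \subset G$ a linearly reductive closed normal subgroup scheme. Let $G$ act on a noetherian scheme $X$ which is quasi-affine over $S$.

Then $X^C=\Ze_X(s)$ for some $G$-equivariant morphism $s \colon X \to V$, where $V$ is a representation of $G$ with $V^C=0$.
\end{theorem}
\begin{proof}
For each $G$-equivariant morphism $f \colon X \to W$ to a representation, set $Z_f=f^{-1}(W^C)$. By \rref{lemm:averaging} this is a closed subscheme of $X$. Since $X$ is noetherian, we may choose $f \colon X \to W$ so that $Z_f$ is minimal. For any other $f' \colon X \to W'$, the morphism $(f,f') \colon X \to W \oplus W'$ satisfies $Z_{(f,f')}=Z_f \cap Z_{f'}$, so that $Z_f \subset Z_{f'}$ by minimality.

We claim that $X^C=Z_f$. The inclusion $X^C \subset Z_f$ holds because $f$ is equivariant. Conversely let $x \in Z_f(T)$, and let $c \in C(T')$ for a $T$-scheme $T'$. For every $f'$ as above the point $x$ lies in $Z_{f'}$, and so
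\[
f'(cx)=cf'(x)=f'(x).
\]
Hence $cx=x$ by \rref{lemm:separation}, which proves the claim.

Now let $V=W/W^C$, and let $s$ be the composite $X \xrightarrow{f} W \to V$. Then $V^C=0$ by \rref{lemm:averaging}, and $\Ze_X(s)=Z_f=X^C$.
\end{proof}

\begin{para}
In \cite[Theorem~2.5]{Hau}, the scheme $X$ is affine and noetherian, and lies over an affine scheme which is quasi-affine over $S$. Thus $X \to S$ is the composite of an affine morphism and a quasi-affine one, and is quasi-affine. The hypotheses made there on $G$ and $C$ include ours, and the fixed locus and zero scheme are those of \rref{p:fixed} and \rref{p:sections}. That theorem is therefore a special case of \rref{th:main}. So is \cite[Theorem~1]{Hau}, where $S$ is affine and $C=G$.
\end{para}

\begin{remark}
Allowing $X$ to be only relatively affine also shortens the passage to motivic homotopy theory. In the setting of \cite[\S3.2]{Hau}, let $X$ be a $G$-quasi-projective $S$-scheme with $X^C=\varnothing$. The equivariant Jouanolou device \cite[Proposition~2.20]{Hoyois} provides an equivariant torsor $Y \to X$ under an equivariant vector bundle, with $Y$ affine over $S$. Then $Y^C=\varnothing$, and \rref{th:main} gives a nowhere vanishing equivariant morphism $Y \to V$ with $V^C=0$. In the proof of \cite[Proposition~3.2.4]{Hau} such morphisms are obtained over each member of an affine cover of $S$, and the resulting vanishing statements for Euler classes must then be combined. That step can now be omitted.
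\end{remark}

\section{Concentration over a field}
\label{sect:field}
\setcounter{theorem}{0}

In this section $S=\Spec k$ for a field $k$, so that every group scheme has the resolution property. An \emph{additive character} of a group scheme is a homomorphism to $\Ga$ over $k$.

\begin{proposition}
\label{prop:sufficient}
Over a field, \rref{th:main} remains true if $C$, instead of being linearly reductive, is assumed to have no nontrivial additive character.
\end{proposition}
\begin{proof}
It suffices to establish the conclusion of \rref{lemm:averaging}. Expanded in a basis of $k[C]$, the condition $aw=w$ of \rref{p:matrix} becomes a system of linear equations with coefficients in $k$. Hence $W^C$ is a linear subspace of $W$, and it is $G$-invariant because $C$ is normal. Likewise $(W/W^C)^C$ is a linear subspace of $W/W^C$, so we need only show that it has no nonzero $k$-point.

Let $w \in W(k)$ have $C$-fixed image in $W/W^C$. Then $\delta(c)=cw-w$ defines a morphism $\delta \colon C \to W^C$, and
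\[
\delta(cc')=c\,\delta(c')+\delta(c)=\delta(c')+\delta(c).
\]
The coordinates of $\delta$ are thus additive characters of $C$. So $\delta=0$, which means that $w$ lies in $W^C$.
\end{proof}

The failure of the theorem for unipotent groups was noted in \cite[Remark~2.6]{Hau}. A single additive character is already an obstruction.

\begin{proposition}
\label{prop:necessary}
Let $\chi$ be a nontrivial additive character of a group scheme $G$, and let $G$ act on $X=\mathbb{A}^1$ by $g \cdot t=t+\chi(g)$. Then $X^G=\varnothing$, but every equivariant morphism $s$ from $X$ to a representation $V$ with $V^G=0$ is zero.
\end{proposition}
\begin{proof}
If $X(R)$ contains a $G$-fixed point, then $\chi \otimes 1=0$ in $k[G] \otimes_k R$, so that $R=0$. Thus $X^G=\varnothing$. Suppose that $s \neq 0$, and write $s(t)=v_0+v_1t+\dots+v_dt^d$ with $v_i \in V(k)$ and $v_d \neq 0$. Comparing the coefficients of $t^d$ in the identity $g\,s(t)=s(t+\chi(g))$, where $g$ is the universal point of $G$, shows that $v_d$ is $G$-fixed. This contradicts $V^G=0$.
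\end{proof}

\begin{example}
Let $k$ have characteristic $p>0$. Then \rref{prop:sufficient} applies to any finite constant group whose abelianization has order prime to $p$. It also applies to $\GL_n$: over an algebraic closure, an additive character vanishes on every torus, hence on the dense set of diagonalizable matrices. For $n \geq 2$ this group is not linearly reductive.
\end{example}

\end{document}
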